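\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\length}{length}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
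\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\title[The isogeny formula for $\mu$-invariants]
{A short proof of the isogeny formula for $\mu$-invariants over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa invariants; isogenies; function fields; flat cohomology}

\begin{document}

\begin{abstract}
Ghosh, Ray and Suzuki determined the effect of an isogeny on the Iwasawa $\mu$-invariant of an abelian variety over a global function field. We reprove their formulas, their Euler characteristic formula for quasi-finite flat group schemes, and the isogeny invariance of the Birch--Swinnerton-Dyer formula. The proof counts cohomology classes using two exact sequences, one from Hensel's lemma and one from Cartier descent. It extends to perfect constant fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

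Over a number field, the effect of an isogeny on the Iwasawa $\mu$-invariant of an abelian variety was computed by Schneider \cite{Sch87}. Ghosh--Ray--Suzuki \cite{GRS} found the counterpart for function fields of characteristic $p$, in the setting of Ochiai--Trihan \cite{OT09}, and answered two questions of Milne \cite[Chapter III, Problems 8.10 and 9.10]{Mil06} along the way. Our purpose is to give a simpler proof of their results.

Fix a smooth, proper, geometrically connected curve $X$ over $k = \F_q$, of characteristic $p$, and write $K = k(X)$. Let $k_\infty / k$ be the $\Z_p$-extension, and put $K_\infty = K k_\infty$, $\Gamma = \Gal(k_\infty / k)$ and $\Lambda = \Z_p[[\Gamma]]$. For a discrete torsion $\Gamma$-module $D$, put
\[
	\ell(D) = \frac{1}{[k : \F_p]}
	\length_{\Lambda_{(p)}} \bigl( D[p^\infty]^\vee \otimes_\Lambda \Lambda_{(p)} \bigr),
\]
where $\vee$ is the Pontryagin dual. The $\mu$-invariant of an abelian variety $A / K$ is $\mu_{A/K} = \ell(\Sel(A / K_\infty))$. It is finite by \cite[Theorem 1.7]{OT09}.

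We write $\chi(X, \,\cdot\,)$ for the alternating product of the orders of the flat cohomology groups, $R\Lie$ for Illusie's Lie complex, and $v_q$ for the $p$-adic valuation normalized by $v_q(q) = 1$. The first two theorems below together make up \cite[Theorems 1.1--1.5]{GRS}.

\begin{theorem}[Theorem \ref{t:euler}] \label{i:euler}
	A separated, quasi-finite, flat commutative group scheme $\cN$ over $X$ has finite total cohomology, and $\chi(X, \cN) = q^{\deg R\Lie \cN}$.
\end{theorem}

Now take an isogeny $f \colon A_1 \to A_2$ over $K$, and let $\tilde f \colon \cA_1 \to \cA_2$ be its extension to the N\'eron models. Write $\cN_f$ for the closure of $\Ker f$ in $\cA_1$, and $\cN_{f,L}$ for the same construction over a finite separable extension $L / K$ where $A_1$ becomes everywhere semistable. The conductors $c(f)$ and $c(A_i)$ are recalled in Section \ref{s:cond}.

\begin{theorem}[Theorems \ref{t:formulas} and \ref{t:bsd}] \label{i:main} \mbox{}
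	\begin{enumerate}
	\item We have
	\begin{align*}
		\mu_{A_2/K} - \mu_{A_1/K}
		&= v_q(\chi(X, \cN_f)) - c(f) \\
		&= \deg R\Lie \cN_f - c(f) \\
		&= \frac{\deg R\Lie \cN_{f,L}}{[L : K]} + c(A_2) - c(A_1).
	\end{align*}
	Moreover, $c(f) = 0$ when $\tilde f$ is quasi-finite.
	\item Suppose that $\Sha(A_1)$ and $\Sha(A_2)$ are finite. Then the Birch--Swinnerton-Dyer formulas for $A_1$ and for $A_2$ are equivalent.
	\end{enumerate}
\end{theorem}

As in \cite{GRS}, the second assertion is proved without the theorem of Kato--Trihan \cite{KT03}. We work with the two-term complex $[\cA_1 \to \cA_2]$, in degrees $0$ and $1$, rather than with $\cN_f$. Theorem \ref{i:main} is a formal consequence of Theorem \ref{i:euler} and the following.

\begin{theorem}[Theorems \ref{t:euler} and \ref{t:mu}] \label{i:key}
	Put $d = \deg \Lie \cA_1 - \deg \Lie \cA_2$. Then $\chi(X, [\cA_1 \to \cA_2]) = q^d$ and $\mu_{A_2/K} - \mu_{A_1/K} = d$.
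\end{theorem}

The proof in \cite{GRS} takes place on the ind-rational pro-\'etale site of $k$. It quotes the comparison of $\mu$ with the dimension of the Tate--Shafarevich scheme \cite{LLSTT21}, the structure theorem for the cohomology of N\'eron models \cite{Suz20a}, and two local dimension formulas \cite{LLR04}, \cite{OS}. For group schemes of multiplicative type it also needs global flat duality and a duality for determinants of Lie complexes. Our proof of Theorems \ref{i:euler}--\ref{i:key} uses none of these, for three reasons.
\begin{itemize}
	\item One application of Hensel's lemma treats every generically \'etale homomorphism. It covers N\'eron models and quasi-finite group schemes at once.
	\item Dividing by Frobenius kernels leaves only group schemes of height one. Cartier descent and Riemann--Roch treat these, whether or not they are multiplicative.
	\item In passing from $\chi$ to $\mu$, the group $H^2$ of the N\'eron model contributes an error term. This term is nonnegative, it can only grow when $f$ is composed with another isogeny, and it vanishes for multiplication by an integer. So it is always zero.
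\end{itemize}

Several ingredients are not new. The exact sequence for height one group schemes is due to Artin--Milne \cite[Section 2]{AM76}; see \cite{BO} for generalizations. We include its proof for curves. The use of Hensel's lemma is the usual non-archimedean change of variables, and local formulas of this kind are in \cite{MR70}, \cite{Beg80} and \cite{LLR04}. Separating the infinitesimal part and then localizing at finitely many points is also the plan of \cite[Section 10]{GRS}, and the number $d$ occurs in the conditional argument of \cite[Section 14]{GRS}. Euler characteristics of group schemes of order $p$ are studied in \cite[Section 5]{TW11}. Reading $\mu$ as an Euler characteristic is standard \cite{How02}.

The results of \cite{GRS} have geometric versions over any perfect constant field, with dimensions in place of cardinalities. Section \ref{s:perfect} obtains these by the same argument. There $\mu$ is by definition the dimension of a group scheme constructed in \cite{Suz20a}, so that section quotes the representability theorem of that paper.

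\section{Notation and conventions}

Group schemes are commutative. The field $k$ is perfect of characteristic $p$, and we say so when we need it to be finite. Degrees are taken relative to $k$. We write $\Omega = \Omega^1_{X/k}$, and $F$ denotes the absolute Frobenius. Cohomology of group schemes is fppf cohomology. For smooth group schemes it is also \'etale cohomology \cite[Th\'eor\`eme 11.7]{Gro68}.

We use three general facts.
\begin{itemize}
	\item Over a noetherian base of dimension at most one, the quotient of a group scheme of finite type by a flat closed subgroup is a separated group scheme of finite type \cite[Th\'eor\`eme 4.C]{Ana73}.
	\item A finite locally free group scheme is the kernel of a faithfully flat homomorphism of smooth affine group schemes \cite[2.2.1]{Beg80}.
	\item For $G$ flat of finite type, $R\Lie G$ is the dual of the cotangent complex of $G$ restricted to the zero section. It is perfect, it equals $\Lie G$ for smooth $G$, and short exact sequences give distinguished triangles \cite[Chapter VII, 3.1.1]{Ill72}.
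\end{itemize}

Suppose that $k = \F_q$. If a complex $C$ on $X$ has finite total cohomology, put $\chi(X, C) = \prod_i (\# H^i(X, C))^{(-1)^i}$. An assertion about the value of $\chi$ includes the assertion that it is defined. If $\chi$ is defined for two terms of a distinguished triangle, then it is defined for the third and is multiplicative. We use the same multiplicative notation for coherent sheaves. Thus Riemann--Roch gives
\begin{equation} \label{e:RR}
	\chi(X, \cE) / \chi(X, \cE') = q^{\deg \cE - \deg \cE'}
\end{equation}
for vector bundles of equal rank. If $P$ is an algebraic group over $k$ killed by a positive integer, then its Galois cohomology satisfies
\begin{equation} \label{e:alg}
	\chi(k, P(\kbar)) = q^{\dim P}.
\end{equation}
Indeed, $P(\kbar)$ is a successive extension of $\dim P$ copies of $\kbar$ and a finite Galois module, and a finite Galois module has $\chi = 1$.

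The following definition covers both $\cN \to 0$ and $\tilde f$.

\begin{definition}
	Let $u \colon G \to H$ be a homomorphism of separated flat group schemes of finite type over $X$. We call $u$ \emph{admissible} if its generic fiber $u_K$ is finite and faithfully flat, and one of the following holds:
	\begin{enumerate}
		\item[(a)] $G$ is quasi-finite and $H = 0$;
		\item[(b)] $G$ and $H$ are smooth, and there are $u' \colon H \to G$ and $m \ge 1$ with $u'u = m$ and $uu' = m$.
	\end{enumerate}
	We write $C(u)$ for the complex $[G \to H]$ in degrees $0$ and $1$, and put
	\[
		d(u) = \deg R\Lie G - \deg R\Lie H.
	\]
\end{definition}

For $u = \tilde f$, take $m = \deg f$. An isogeny $f' \colon A_2 \to A_1$ with $f'f = m$ extends to the N\'eron models and serves as $u'$.

\section{Euler characteristics in the generically \'etale case}

We begin with a local computation. Let $\cO$ be a discrete valuation ring with uniformizer $t$, and let $u \colon G \to H$ be a homomorphism of smooth group schemes over $\cO$ that is \'etale on the generic fiber. Then $\Lie u$ is injective and its cokernel $Q$ has finite length. Fix $n \ge 1$ with $t^{n-1} Q = 0$.

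For a flat $\cO$-algebra $B$, put $G(t^n B) = \Ker(G(B) \to G(B / t^n B))$, and likewise for $H$. Reduction modulo $t^{2n}$, followed by division by $t^n$, gives a homomorphism
\[
	\lambda \colon H(t^n B) \to \Lie H \otimes_\cO (t^n B / t^{2n} B) \to Q \otimes_\cO B.
\]

\begin{proposition} \label{p:hensel}
	If $B$ is henselian local and $t$ lies in its maximal ideal, then the following sequence is exact:
	\[
		0 \to G(t^n B) \xrightarrow{u} H(t^n B) \xrightarrow{\lambda} Q \otimes_\cO B \to 0.
	\]
\end{proposition}

\begin{proof}
	Choose affine open neighborhoods $V \subset G$ and $W \subset H$ of the zero sections with $u(V) \subset W$, together with \'etale maps $x \colon V \to \Aff^r$ and $y \colon W \to \Aff^r$ whose zero loci are the zero sections. Let $J$ be the matrix of $\Lie u$ in these coordinates. By Hensel's lemma, $y$ identifies $H(t^n B)$ with $t^n B^r$. The map $\lambda$ sends $h$ to the class of $y(h) / t^n$ in $B^r / J B^r$, so it is surjective.

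	Write $y \circ u = Jx + \sum_{i,j} c_{ij} x_i x_j$ with $c_{ij} \in \cO(V)^r$, and put
	\[
		V' = \Spec \cO(V)[w_1, \dots, w_r] / (x_i - t^n w_i).
	\]
	Then $V'(B) = G(t^n B)$, and $w \colon V' \to \Aff^r$ is \'etale and is an isomorphism modulo $t$. On $V'$ we have
	\[
		y \circ u = t^n J \Phi, \qquad \Phi = w + t^n J^{-1} \sum_{i,j} c_{ij} w_i w_j.
	\]
	The matrix $t^{n-1} J^{-1}$ is integral, so $\Phi$ is a morphism $V' \to \Aff^r$ congruent to $w$ modulo $t$. It is therefore an isomorphism modulo $t$ and \'etale along the special fiber. By Hensel's lemma, $\Phi \colon V'(B) \to B^r$ is bijective. Since $t^n J$ is injective on $B^r$, the map $u$ sends $G(t^n B)$ bijectively onto $\{h : y(h) \in t^n J B^r\} = \Ker \lambda$.
\end{proof}

\begin{proposition} \label{p:etale}
	Let $k = \F_q$, and let $u$ be admissible with $u_K$ \'etale. Then $\chi(X, C(u)) = q^{d(u)}$.
\end{proposition}

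\begin{proof}
	Choose a dense open $j \colon U \to X$ over which $u$ is finite, \'etale and surjective, with kernel $N$. Let $C$ be the derived direct image of $C(u)$ on the small \'etale site of $X$. With $i_v$ the inclusion of a closed point, we have a distinguished triangle
	\begin{equation} \label{e:loc}
		j_! N \to C \to \bigoplus_{v \notin U} i_{v*} i_v^* C.
	\end{equation}
	The constructible sheaf $j_! N$ has finite total cohomology on the proper curve $X_{\kbar}$. Hence $\chi(X, j_! N) = 1$ by the Hochschild--Serre spectral sequence.

	Fix $v \notin U$, and let $\cO$ be the henselian local ring at $v$. To compute $i_v^* C$ and the mapping fiber of $R\Lie u$ at $v$, we may assume that $u$ satisfies (b) over $\cO$. Indeed, in case (a) let $G^{\mathrm{fin}} \subset G_\cO$ be the finite part. It is an open and closed subgroup, and the quotient is \'etale with zero special fiber. So replacing $G$ by $G^{\mathrm{fin}}$ changes neither object. Now resolve $G^{\mathrm{fin}}$ by smooth groups $G' \to H'$. If $m$ kills $G^{\mathrm{fin}}$, then multiplication by $m$ on $G'$ factors through $H'$, which gives (b).

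	Take $Q = Q_v$ and $n$ as above. Let $G_n$ and $H_n$ be the Weil restrictions of $G$ and $H$ from $\cO / t^n \cO$ to the residue field $k(v)$. They are smooth algebraic groups of the same dimension. The stalk of $C$ at $v$ is $[G(B) \to H(B)]$, where $B$ is the strict henselization of $\cO$. Reduction modulo $t^n$ is surjective on $G(B)$ and on $H(B)$. So Proposition \ref{p:hensel} gives a distinguished triangle
	\begin{equation} \label{e:stalk}
		Q_v[-1] \to i_v^* C \to [G_n \to H_n]
	\end{equation}
	on the \'etale site of $k(v)$, where the vector space $Q_v$ is viewed as a coherent sheaf. The kernel and cokernel of $G_n \to H_n$ have the same dimension and are killed by $m$. By \eqref{e:alg} the third term has $\chi = 1$, and so $\chi(k(v), i_v^* C) = 1 / \# Q_v$.

	Finally, the mapping fiber of $R\Lie u$ vanishes on $U$ and equals $Q_v[-1]$ at $v$. Hence $d(u) = -\sum_v \dim_k Q_v$, and \eqref{e:loc} gives the result.
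\end{proof}

\section{Euler characteristics in the height one case}

In this section $M$ is a finite flat group scheme over $X$ that is killed by Frobenius, and $\fl = \Lie M$.

\begin{proposition} \label{p:lie}
	The sheaf $\fl$ is locally free, and $\deg R\Lie M = \deg \fl - \deg F^* \fl$.
\end{proposition}

\begin{proof}
	The fiber of $M$ at a closed point $v$ has coordinate ring of the form $k(v)[x_1, \dots, x_r] / (x_i^p)$ \cite[Chapter II, Section 7]{DG70}. Lift the $x_i$ to the augmentation ideal of $\cO_M$. The lifts have zero $p$-th power, so by flatness $\cO_M = \cO_X[x_1, \dots, x_r] / (x_i^p)$ near $v$. Along the zero section, the cotangent complex of this complete intersection is
	\[
		\bigoplus_i \cO_X \cdot x_i^p \xrightarrow{\;0\;} \bigoplus_i \cO_X \cdot dx_i .
	\]
	A change of coordinates with linear part $(a_{ij})$ acts on the left term by $(a_{ij}^p)$. So $R\Lie M$ has cohomology $\fl$ in degree $0$ and $F^* \fl$ in degree $1$.
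\end{proof}

Only the case $k' = k$ of the next statement is needed before Section \ref{s:perfect}. We use the same letters for coherent sheaves on $X$ and for their pullbacks.

\begin{proposition}[Artin--Milne] \label{p:AM}
	Let $k'$ be a perfect $k$-algebra, and let $\varepsilon$ be the projection from the fppf site of $X_{k'}$ to its small \'etale site. Then $R^i \varepsilon_* M = 0$ for $i \ne 1$, and there is an exact sequence of abelian sheaves, functorial in $k'$,
	\[
		0 \to R^1 \varepsilon_* M \to F^* \fl \otimes \Omega \xrightarrow{\psi} \fl \otimes \Omega \to 0.
	\]
\end{proposition}

\begin{proof}
	We have $\varepsilon_* M = 0$ because $X_{k'}$ is reduced, and $R^i \varepsilon_* M = 0$ for $i \ge 2$ by the smooth resolution. Let $Y$ be affine and \'etale over $X_{k'}$, with a coordinate $t$, and put $\partial = d/dt$. Cartier descent \cite[Theorem 5.1]{Kat70} says that $F^*$ is a tensor equivalence from quasi-coherent sheaves on $Y$ to quasi-coherent sheaves with a connection of zero $p$-curvature. Let $\nabla$ be the resulting connection on $\cO_{F^* M}$.

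	For an $M$-torsor $P$ over $Y$, the torsor $F^* P$ is the pushout of $P$ along the Frobenius map $M \to F^* M$. This map is zero, so $F^* P$ is trivial. The trivialization is unique because $Y$ is reduced. Hence $M$-torsors correspond to connections of zero $p$-curvature on the trivial $F^* M$-torsor that are compatible with its ring structure and with the action.

	The compatible connections are the $\nabla + \xi \, dt$, where $\xi \in F^* \fl$ acts as an invariant derivation. Invariant derivations commute with one another, so Jacobson's formula gives
	\[
		(\nabla_\partial + \xi)^p = \xi^p + \nabla_\partial^{p-1}(\xi).
	\]
	This expression is additive in $\xi$ and horizontal. Thus the $p$-curvature is a horizontal section of $F^*(\fl \otimes \Omega)$, that is, a section $\psi(\xi \, dt)$ of $\fl \otimes \Omega$. It does not depend on the choice of $t$. We obtain a bijection between $H^1(Y, M)$ and the kernel of $\psi$ on sections over $Y$. The bijection is additive, since it is functorial in $M$ and compatible with products.

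	For $\eta \in \fl$, the same formula gives
	\[
		\psi(t^{p-1} F^* \eta \, dt) = (t^{p-1} \eta^p - \eta) \, dt.
	\]
	The endomorphism $\eta \mapsto t^{p-1} \eta^p - \eta$ of the vector group $\fl$ is \'etale. It is therefore surjective, the fibers of $\fl$ being connected. So $\psi$ is surjective as a map of \'etale sheaves.
\end{proof}

For $k = \F_q$, these two propositions and \eqref{e:RR} give
\begin{equation} \label{e:height}
	\chi(X, M) = \frac{\chi(X, \fl \otimes \Omega)}{\chi(X, F^* \fl \otimes \Omega)}
	= q^{\deg \fl - \deg F^* \fl} = q^{\deg R\Lie M}.
\end{equation}

\section{Euler characteristics by degrees of Lie complexes}

The general formula follows from the two special cases. Taking $u$ to be $\cN \to 0$ gives Theorem \ref{i:euler}, and taking $u = \tilde f$ gives the first half of Theorem \ref{i:key}.

\begin{theorem} \label{t:euler}
	Let $k = \F_q$. For every admissible $u \colon G \to H$, we have $\chi(X, C(u)) = q^{d(u)}$.
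\end{theorem}

\begin{proof}
	We use induction on the order of $\Ker u_K$. If this kernel is \'etale, Proposition \ref{p:etale} applies. Otherwise its Frobenius kernel is nonzero. Let $M$ be the schematic closure of that Frobenius kernel in $G$. By flatness and separatedness, $M$ is killed by $u$ and by Frobenius. In particular, $M$ is a nilpotent thickening of its zero section, so it is finite over $X$.

	The induced map $\bar u \colon G/M \to H$ is admissible; in case (b), compose $u'$ with $G \to G/M$. Its generic kernel is smaller than that of $u$. We have an exact sequence
	\[
		0 \to M \to C(u) \to C(\bar u) \to 0,
	\]
	and $d(u) = \deg R\Lie M + d(\bar u)$. Now apply \eqref{e:height} and the induction hypothesis.
\end{proof}

\section{\texorpdfstring{Change in $\mu$}{Change in mu}: finite base field case}

Let $k = \F_q$ and $X_\infty = X \times_k k_\infty$. The function $\ell$ is additive in exact sequences, and $\ell(D) = 0$ whenever $D[p]$ is finite.

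For an abelian variety $A / K$ and $m \ge 1$, the group $A(K_\infty) / m$ is finite. Indeed, by the Lang--N\'eron theorem \cite{Con06}, $A(K_\infty)$ is an extension of a finitely generated group by the group of $k_\infty$-points of an abelian variety. The latter group is torsion, with finite $m$-torsion.

\begin{proposition} \label{p:selmer}
	If $\cA$ is the N\'eron model of $A$, then $\mu_{A/K} = \ell(H^1(X_\infty, \cA))$.
\end{proposition}

\begin{proof}
	The Selmer group is an extension of $\Sha(A / K_\infty)$ by $A(K_\infty) \otimes \Q / \Z$. The latter has finite $p$-torsion, so $\mu_{A/K} = \ell(\Sha(A / K_\infty))$.

	For a finite extension $k' / k$, the group $H^1(X_{k'}, \cA)$ consists of the everywhere unramified classes in $H^1(K k', A)$. This gives the usual exact sequence \cite[Appendix]{Maz72}
	\[
		0 \to \Sha(A / K k') \to H^1(X_{k'}, \cA) \to \bigoplus_w H^1(k(w), \pi_0(\cA_w)),
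	\]
	where $w$ runs over the closed points of $X_{k'}$. The order of the last term is bounded independently of $k'$. So $\Sha(A / K_\infty)$ has finite index in $H^1(X_\infty, \cA)$.
\end{proof}

\begin{theorem} \label{t:mu}
	For every isogeny $f \colon A_1 \to A_2$ over $K$, we have $\mu_{A_2/K} - \mu_{A_1/K} = d(\tilde f)$.
\end{theorem}

\begin{proof}
	Put $C = C(\tilde f)$ and $D^i = H^i(X_\infty, C)$. Multiplication by $m = \deg f$ on $C$ is homotopic to zero, so $m$ kills $D^i$. The Hochschild--Serre spectral sequence gives exact sequences
	\[
		0 \to H^1(\Gamma, D^{i-1}) \to H^i(X, C) \to H^0(\Gamma, D^i) \to 0.
	\]
	Their middle terms are finite by Theorem \ref{t:euler}. By Nakayama's lemma, $D^i[p^\infty]^\vee$ is finitely generated over $\Lambda$. Being killed by a power of $p$, it is a successive extension of copies of $\Lambda / p\Lambda$ and $\F_p$. Checking on these two modules, we find
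	\[
		\ell(D^i) = v_q \bigl( \# H^0(\Gamma, D^i) / \# H^1(\Gamma, D^i) \bigr).
	\]
	Theorem \ref{t:euler} therefore says that $d(\tilde f) = \sum_i (-1)^i \ell(D^i)$.

	The curve $X_{\kbar}$ has \'etale $p$-cohomological dimension at most one \cite[Expos\'e X, Corollaire 5.2]{SGA4}. So does $X_\infty$, because $\Gal(\kbar / k_\infty)$ has order prime to $p$. The \'etale cohomology sheaves of $C$ are torsion and lie in degrees $0$ and $1$. Hence $\ell(D^i) = 0$ for $i \ge 3$.

	Let $f_i \colon H^i(X_\infty, \cA_1) \to H^i(X_\infty, \cA_2)$ be the map induced by $f$. We have exact sequences
	\[
		0 \to \Coker f_{i-1} \to D^i \to \Ker f_i \to 0.
	\]
	The group $\Ker f_0$ is finite, and so is $\Coker f_0$, which is a quotient of $A_2(K_\infty) / m$. By Proposition \ref{p:selmer}, $\ell(\Coker f_1) - \ell(\Ker f_1) = \mu_{A_2/K} - \mu_{A_1/K}$. Therefore
	\begin{equation} \label{e:error}
		d(\tilde f) = \mu_{A_2/K} - \mu_{A_1/K} + \ell(\Ker f_2).
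	\end{equation}

	Apply \eqref{e:error} to the isogeny $m \colon A_1 \to A_1$. Its source and target coincide, so we get $\ell(H^2(X_\infty, \cA_1)[m]) = 0$. Since $m$ factors through $f$, the group $\Ker f_2$ is contained in $H^2(X_\infty, \cA_1)[m]$. Hence $\ell(\Ker f_2) = 0$.
\end{proof}

\section{\texorpdfstring{Change in $\mu$}{Change in mu} in terms of conductors} \label{s:cond}

It remains to rewrite $d(\tilde f)$. This is a computation with degrees, valid for any perfect $k$.

The group scheme $\cA_2' = \cA_1 / \cN_f$ is smooth, and $\cA_2' \to \cA_2$ is an isomorphism on generic fibers. The conductor of $f$ \cite[Sections 4 and 5]{GRS} is the degree of the torsion sheaf $\Lie \cA_2 / \Lie \cA_2'$. That is,
\[
	c(f) = \deg \Lie \cA_2 - \deg \Lie \cA_2'.
\]

Let $A / K$ have everywhere semistable reduction over a finite separable extension $L$, with N\'eron models $\cA$ over $K$ and $\cA_L$ over $L$. Chai's base change conductor \cite{Cha00} is $c(A) = \sum_v [k(v) : k] \, c_v(A)$. Here, for any place $w \mid v$ of $L$ with ramification index $e_w$, the number $e_w c_v(A)$ is the length at $w$ of the cokernel of the map from the pullback of $\Lie \cA$ to $\Lie \cA_L$. Since $\sum_{w \mid v} e_w [k(w) : k(v)] = [L : K]$, we get
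\begin{equation} \label{e:chai}
	c(A) = \frac{\deg \Lie \cA_L}{[L : K]} - \deg \Lie \cA.
\end{equation}

\begin{proposition} \label{p:cond}
	We have
	\[
		d(\tilde f) = \deg R\Lie \cN_f - c(f)
		= \frac{\deg R\Lie \cN_{f,L}}{[L : K]} + c(A_2) - c(A_1).
	\]
	If $\tilde f$ is quasi-finite, then $c(f) = 0$.
\end{proposition}

\begin{proof}
	The first equality follows from $\deg R\Lie \cN_f = \deg \Lie \cA_1 - \deg \Lie \cA_2'$.

	If $\tilde f$ is quasi-finite, then it is flat, so its kernel is $\cN_f$. Then $\cA_2' \to \cA_2$ is a monomorphism of smooth group schemes of equal relative dimension. It induces an isomorphism on Lie algebras, so $c(f) = 0$.

	An isogeny of semistable abelian varieties is quasi-finite on N\'eron models \cite[Section 7.3, Proposition 6]{BLR90}. Hence $\deg R\Lie \cN_{f,L} = \deg \Lie \cA_{1,L} - \deg \Lie \cA_{2,L}$, and \eqref{e:chai} gives the second equality.
\end{proof}

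\begin{theorem} \label{t:formulas}
	For $k = \F_q$, the formulas of Theorem \ref{i:main} (1) hold.
\end{theorem}

\begin{proof}
	Combine Theorem \ref{t:mu}, Proposition \ref{p:cond}, and Theorem \ref{t:euler} for $\cN_f \to 0$.
\end{proof}

\section{The BSD formula under isogeny}

Let $k = \F_q$. We take the formula in the Weil-\'etale form of \cite{GS20}, as does \cite[Section 11]{GRS}. The complex $R\Gamma_W(X, C)$ is the mapping fiber of Frobenius minus one on $R\Gamma(X_{\kbar}, C)$. It equals $R\Gamma(X, C)$ when $C$ is killed by a positive integer.

Suppose that $\Sha(A)$ is finite. By \cite{GS20}, the groups $H^i_W(X, \cA)$ are then finitely generated. Cup product with the generator of $H^1_W(k, \Z)$ makes them into a bounded complex with finite cohomology groups, and we let $\chi_W(X, \cA)$ be the alternating product of the orders of these. With $r$ the rank of $A(K)$, the Birch--Swinnerton-Dyer formula reads
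\begin{equation} \label{e:bsd}
	\lim_{s \to 1} \frac{L(A, s)}{(1 - q^{1-s})^r} = \frac{\chi(X, \Lie \cA)}{\chi_W(X, \cA)}.
\end{equation}

\begin{theorem} \label{t:bsd}
	If $\Sha(A_1)$ and $\Sha(A_2)$ are finite, then each side of \eqref{e:bsd} takes the same value for $A_1$ and for $A_2$.
\end{theorem}

\begin{proof}
	The $L$-function and the rank are isogeny invariants, which settles the left side. Let $E^*$ and $E'^*$ be the kernel and cokernel of the map of complexes $H^*_W(X, \cA_1) \to H^*_W(X, \cA_2)$. The finite group $H^i(X, C(\tilde f))$ is an extension of $E^i$ by $E'^{\,i-1}$. Hence
	\[
		\frac{\chi_W(X, \cA_1)}{\chi_W(X, \cA_2)}
		= \prod_i \left( \frac{\# E^i}{\# E'^{\,i}} \right)^{(-1)^i}
		= \chi(X, C(\tilde f))
		= q^{d(\tilde f)}
		= \frac{\chi(X, \Lie \cA_1)}{\chi(X, \Lie \cA_2)}
	\]
	by Theorem \ref{t:euler} and \eqref{e:RR}.
\end{proof}

\section{\texorpdfstring{Change in $\mu$}{Change in mu}: general base field case} \label{s:perfect}

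Now let $k$ be any perfect field of characteristic $p$. For a complex $C$ on $X$, let $\bH^i(X, C)$ be the \'etale sheaf on perfect $k$-algebras associated with $k' \mapsto H^i(X_{k'}, C)$.

Let $\cU$ be the class of sheaves represented by perfections of algebraic groups that are killed by a positive integer. It is closed under kernels, cokernels and extensions, and dimension is additive on it; see \cite[Section 1]{Ser60} and \cite[Chapter III, Section 0]{Mil06}. (An extension is a torsor under an affine group, hence representable by descent.) If all $\bH^i(X, C)$ lie in $\cU$ and almost all vanish, put
\[
	\chi^0(X, C) = \sum_i (-1)^i \dim \bH^i(X, C).
\]
If $\chi^0$ is defined for two terms of a distinguished triangle, then it is defined for the third and is additive. The same applies to triangles on the curves $X_{k'}$ that are functorial in $k'$.

\begin{theorem} \label{t:euler0}
	For every admissible $u$, the number $\chi^0(X, C(u))$ is defined and equals $d(u)$. In particular, $\chi^0(X, \cN) = \deg R\Lie \cN$ for every separated, quasi-finite, flat $\cN$.
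\end{theorem}

\begin{proof}
	The induction in the proof of Theorem \ref{t:euler} uses only additivity, so it suffices to treat the two special cases.

	For a coherent sheaf $\cE$, flat base change shows that $\bH^i(X, \cE)$ is the perfection of the vector group $H^i(X, \cE)$. Propositions \ref{p:lie} and \ref{p:AM} and Riemann--Roch therefore give $\chi^0(X, M) = \deg R\Lie M$ for $M$ of height one.

	Suppose that $u_K$ is \'etale, and form the triangle \eqref{e:loc} on $X_{k'}$. By proper base change, $\bH^i(X, j_! N)$ is the finite \'etale group with geometric points $H^i(X_{\kbar}, j_! N)$. So the first term contributes $0$.

	The strict henselizations of $X_{k'}$ at points above $v$ are flat over the henselian local ring of $X$ at $v$. The reduction to case (b) and Proposition \ref{p:hensel} apply to each of them. Also, $\lambda$ and reduction modulo $t^n$ are defined on all flat algebras, so they are maps of sheaves. Checking on stalks, we obtain the triangle \eqref{e:stalk} on the \'etale site of $k(v) \otimes_k k'$, functorially in $k'$.

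	Push this triangle forward along the finite map to $\Spec k'$. The sheaf $Q_v$ becomes a vector group of dimension $\dim_k Q_v$. The groups $G_n$ and $H_n$ become their Weil restrictions to $k$. The kernel and cokernel of the map between these lie in $\cU$ and have equal dimensions. Hence $v$ contributes $-\dim_k Q_v$, and the sum over $v$ is $d(u)$.
\end{proof}

To define $\mu$ for such $k$, one restricts sheaves to ind-rational $k$-algebras and sheafifies for the pro-\'etale topology. This operation is exact and preserves representing objects, and we keep the notation $\bH^i$ for its result. Perfections of smooth $k$-group schemes form a full subcategory of these sheaves \cite[Proposition 2.3.4]{Suz20b}. By \cite[Proposition 2.7.8 and Theorem 3.4.1 (1)]{Suz20a}, each $\bH^i(X, \cA)$ is such a perfection, with group of $\kbar$-points $H^i(X_{\kbar}, \cA)$. Following \cite[Section 6]{GRS}, put $\mu_{A/K} = \dim \bH^1(X, \cA)$.

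\begin{theorem}
	With this definition, $\mu_{A_2/K} - \mu_{A_1/K} = d(\tilde f)$. Consequently, Theorem \ref{i:main} (1) holds over $k$ with $\chi^0(X, \cN_f)$ in place of $v_q(\chi(X, \cN_f))$.
\end{theorem}

\begin{proof}
	Put $C = C(\tilde f)$ and $m = \deg f$, and let $Z(f)$ be the kernel of $\bH^2(X, \cA_1) \to \bH^2(X, \cA_2)$. We have an exact sequence of perfections of smooth group schemes
	\[
		0 \to I \to \bH^1(X, C) \to \bH^1(X, \cA_1) \to \bH^1(X, \cA_2) \to \bH^2(X, C) \to Z(f) \to 0,
	\]
	which defines $I$. The group $I(\kbar)$ is a quotient of $A_2(K \kbar) / m$, so it is finite by the Lang--N\'eron theorem. The group $H^0(X_{\kbar}, C)$ is finite. For $i \ge 3$, the group $H^i(X_{\kbar}, C)$ has no $p$-torsion, as in the proof of Theorem \ref{t:mu}. So $I$ and the groups $\bH^i(X, C)$ for $i \ne 1, 2$ have dimension zero.

	Taking the alternating sum of dimensions and using Theorem \ref{t:euler0}, we get
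	\[
		d(\tilde f) = \mu_{A_2/K} - \mu_{A_1/K} + \dim Z(f).
	\]
	For the isogeny $m \colon A_1 \to A_1$, this gives $\dim Z(m) = 0$. Since $Z(f) \subset Z(m)$, the first assertion follows. The second follows from Proposition \ref{p:cond} and Theorem \ref{t:euler0}.
\end{proof}

\end{document}
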